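# The General Supersymmetric Georgi-Machacek Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which Georgi-Machacek (GM) potentials arise as the decoupling limit of a renormalizable, softly broken supersymmetric theory with any gauge group and matter content. The heavy states may have supersymmetric masses and non-tachyonic soft masses. The known Supersymmetric GM (SGM) model covers a two-dimensional surface in the space of the five quartic couplings. We show that the full set is a five-dimensional cone, defined by copositivity of an explicit $3\times3$ matrix, and we construct a model for each of its points. The condition is strictly stronger than boundedness from below, and it survives the one-loop thresholds of scalars with large soft masses. Outside the cone we derive an optimal upper bound on the heavy scalar mass in terms of trilinear couplings. A single $A$-term of the order of that mass suffices to realize every strictly stable potential.

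## I. Introduction

The properties of the 125 GeV Higgs boson still allow larger electroweak multiplets to take part in symmetry breaking, provided that they leave the $\rho$ parameter close to one. The Georgi-Machacek (GM) model [1,2] achieves this with a $(\mathbf 2,\mathbf 2)$ and a $(\mathbf 3,\mathbf 3)$ of a global $SU(2)_L\otimes SU(2)_R$. Its potential has five quartic couplings, whose stability conditions were obtained in [3] and proved in [4].

Vega, Vega-Morales and Xie [5] found a weakly coupled origin for this model. They showed that large soft masses reduce the Supersymmetric Custodial Triplet Model (SCTM) [6,7] to a GM model with, in the conventions of [3],

$$
\lambda_1=\tfrac34\lambda_2,\qquad \lambda_3=-\lambda_4,\qquad \lambda_5=-4\lambda_2\pm2\sqrt{2\lambda_2\lambda_4}. \tag{1}
$$

The sign is the relative sign of the two superpotential couplings. This Supersymmetric GM (SGM) model has since been used for light Higgs studies and global fits [8,9]. However, Eq. (1) was derived at tree level for one field content. Extra heavy superfields are known to change low energy quartics through $F$- and $D$-terms [10–12], and can even make them negative [13]. To our knowledge, the constraints that supersymmetry itself places on the GM potential have not been determined.

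In this work we find them. Define

$$
\ell_+=\lambda_2-\tfrac12\lambda_5,\quad \ell_-=\lambda_2+\tfrac14\lambda_5,\quad \sigma=\lambda_4+\tfrac13\lambda_3,\quad \nu=\min(\lambda_3,0),
$$

$$
\mathcal C=\begin{pmatrix}\lambda_1&\ell_+/2&\ell_-/2\\ \ell_+/2&\sigma&\sigma+\nu\\ \ell_-/2&\sigma+\nu&\sigma+\nu/2\end{pmatrix}. \tag{2}
$$

We show that **a GM potential is the tree-level decoupling limit of a supersymmetric theory if and only if $\mathcal C$ is copositive**, meaning that $u^T\mathcal Cu\ge0$ whenever all components of $u$ are non-negative. The limit is defined in Sec. II B and includes that of [5]. We then treat the global minimum of the full theory, one-loop thresholds and custodial breaking. Finally we compare with the generic GM model and determine what is needed to leave the cone.

The argument rests on the difference between non-negative polynomials and sums of squares, which goes back to Hilbert [14]. Squares have long been used as a sufficient test of stability, already in [2], and a stable three-doublet potential failing this test appears in [15]. Here the test becomes an exact criterion for a supersymmetric origin. We evaluate it with the symmetry reduction method of [16].

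## II. Weak Scale GM from a General Supersymmetric Theory

We first write the GM potential in real variables. We then show that, for any scalar sector, a supersymmetric origin is equivalent to the quartic being a sum of squares of quadratic forms (SOS), and we solve this condition for the GM model. We work at tree level until Sec. II F. As in [5], the light masses are tuned to be small.

### A. Higgs sector of the GM model

Write the bi-doublet $\Phi$ as $h\in\mathbb R^4$ and the bi-triplet $X$, in the Cartesian basis, as a real $3\times3$ matrix $x$. We normalize by $h^2={\rm Tr}\,\Phi^\dagger\Phi$ and $|x|^2={\rm Tr}\,X^\dagger X$, and set $\varphi=(h,x)$. A dot denotes the sum of products of components.

We use the following quadratic covariants.

| Covariant | Definition | Representation |
|---|---|---|
| $R$ | $R_{ab}=4\,{\rm Tr}[\Phi^\dagger\tau^a\Phi\tau^b]$, which is $h^2$ times a rotation | $(\mathbf3,\mathbf3)$ |
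| $K$ | cofactor matrix of $x$ | $(\mathbf3,\mathbf3)$ |
| $E$ | traceless part of $x^Tx$ | $(\mathbf1,\mathbf5)$ |
| $Sh$ | $S(x)$ is the symmetric matrix with $h\cdot Sh=R\cdot x$ | $(\mathbf2,\mathbf2)$ |
| $Y$ | projection of $h\otimes x$, normalized as in Eq. (3) | $(\mathbf2,\mathbf4)$ |

With $b=h^2|x|^2$, $p=|x|^4$ and $w=R\cdot K$, their norms are (see Appendix)

$$
|R|^2=3h^4,\quad |K|^2=\tfrac13p-\tfrac12|E|^2,\quad |Sh|^2=b+2w,\quad |Y|^2=b-w. \tag{3}
$$

Since ${\rm Tr}[X^\dagger t^aXt^b]=2K_{ab}$, the potential of [3] is $V_{\rm GM}=V_2+V_3+V_4$ with

$$
\begin{aligned}
V_2&=\tfrac12\mu_2^2h^2+\tfrac12\mu_3^2|x|^2,\qquad V_3=-\tfrac14M_1R\cdot x-6M_2\det x,\\
V_4&=\lambda_1h^4+\lambda_2b+\sigma p+\lambda_3|E|^2-\tfrac12\lambda_5w .
\end{aligned}\tag{4}
$$

### B. The general 'decoupling limit'

Consider any renormalizable $N=1$ gauge theory with soft breaking. Let $y$ denote its canonically normalized real scalars, measured from a stationary point that preserves $SU(2)_L\otimes U(1)_Y$. Other gauge symmetries may be broken there.

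Collect ${\rm Re}\,F$, ${\rm Im}\,F$ and $D/\sqrt2$ into a real vector $f_0+f_1y+f_2(y)$, with $f_2$ quadratic. Up to a constant, the potential is

$$
V=|f_1y+f_2(y)|^2+\tfrac12y\cdot\tilde m^2y+A(y). \tag{5}
$$

Here $A$ contains the soft trilinear terms. The supersymmetry breaking mass matrix $\tilde m^2$ contains the soft masses, the $B$-terms and the contribution of $2f_0\cdot f_2$.

Let $M$ be the smallest heavy scalar mass. We speak of a *decoupling limit* when, after dropping mass parameters much smaller than $M$, the light scalars are massless and

$$
\tilde m^2\ \text{is positive semidefinite},\qquad A=0. \tag{6}
$$

The supersymmetric masses in $f_1$ are arbitrary. The limit of [5] is of this type, since its large soft masses and $B$-terms cancel for the GM scalars and add for their mirror partners. We remove assumption (6) in Sec. III C.

The scalar mass matrix is $2f_1^Tf_1+\tilde m^2$, so Eq. (6) implies $f_1\varphi=\tilde m^2\varphi=0$ for the light fields $\varphi$. The heavy scalars $H$ are of order $\varphi^2$ on their equations of motion, and heavy vector exchange gives only derivative operators. Therefore

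$$
V_4(\varphi)=\min_H\Big\{|f_1H+f_2(\varphi)|^2+\tfrac12H\cdot\tilde m^2H\Big\}. \tag{7}
$$

The minimizing $H$ is linear in $f_2(\varphi)$, so each of its components is a quadratic form in $\varphi$. Substituting it in Eq. (7) shows that $V_4$ is an SOS.

### C. Mapping to a supersymmetric model

Conversely, let $V_4$ be an SOS invariant under a compact group $G$ that contains the gauge group. Then $V_4=(\varphi\otimes\varphi)\cdot T(\varphi\otimes\varphi)$ with $T$ positive semidefinite. Averaging over $G$ makes $T$ invariant. Hence $V_4=|P(\varphi)|^2$, where $P=T^{1/2}(\varphi\otimes\varphi)$ transforms in a real representation of $G$.

Introduce chiral superfields $\zeta/\sqrt2$ with $\zeta=\varphi+i\eta$. For the GM model these are the SCTM Higgs superfields, and $\eta$ are the mirror scalars. Add superfields $N$ in the representation of $P$ and take

$$
\begin{aligned}
W&=N\cdot P(\zeta)+\tfrac14\mu\,\zeta\cdot\zeta+\tfrac12\mu\,N\cdot N,\\
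V_{\rm soft}&=M^2\big(\tfrac12\eta^2+|N|^2\big)+V_2(\varphi)-\tfrac12\mu^2\varphi^2+{\rm Re}\,V_3(\zeta).
\end{aligned}\tag{8}
$$

Both $P$ and $V_3$ are continued holomorphically, so $V_{\rm soft}$ consists of standard soft terms. The representations are real, so there are no gauge anomalies. The mechanism is the non-decoupling $F$-term of [10,12], applied to every component of $P$.

The $F$-term potential is

$$
V_F=|P(\zeta)+\mu N|^2+2\,\big|N\cdot\nabla P(\zeta)+\tfrac12\mu\zeta\big|^2 .
$$

At $N=\eta=0$ the $D$-terms vanish, because the generators are antisymmetric, and the full potential equals $V_2+V_3+V_4$. Heavy scalar exchange is suppressed by $1/M^2$, so this is the low energy potential as $M\to\infty$. In the GM case, quarks and leptons couple as in the MSSM with $\tan\beta=1$.

Thus, *for any scalar sector, a potential is a supersymmetric decoupling limit exactly when its quartic part is an SOS*. The mass and cubic parameters are unconstrained.

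### D. Constraints on the GM quartic couplings

We now show that three statements are equivalent:

1. $V_4$ is an SOS.
2. $\mathcal C$ is copositive.
3. There are real parameters such that

$$
V_4=(s_1h^2-s_2|x|^2)^2+|\alpha R-\beta K|^2+\kappa^2|E|^2+\gamma^2|Sh|^2+\delta^2|Y|^2. \tag{9}
$$

The third clearly implies the first. By Eq. (3), it corresponds to the mapping

$$
\begin{gathered}
\lambda_1=s_1^2+3\alpha^2,\qquad \lambda_2=\gamma^2+\delta^2-2s_1s_2,\qquad \lambda_3=\kappa^2-\tfrac12\beta^2,\\
\lambda_4=s_2^2+\tfrac12\beta^2-\tfrac13\kappa^2,\qquad \lambda_5=4\alpha\beta-4\gamma^2+2\delta^2 .
\end{gathered}\tag{10}
$$

**From 1 to 2.** The Appendix shows that every invariant SOS is a sum of terms of the five types in Eq. (9). Take $u=(u_0,u_+,u_-)$ with non-negative components, and set $r=u_++u_-$ and $n=u_+-u_-/2$. For any $\varrho\in[n^2,r^2]$, define a linear functional on invariant quartics by

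$$
\langle h^4\rangle=u_0^2,\quad \langle b\rangle=u_0r,\quad \langle w\rangle=u_0n,\quad \langle p\rangle=r^2,\quad \langle|E|^2\rangle=\tfrac23(r^2-\varrho). \tag{11}
$$

It is non-negative on $|E|^2$, and on the other four types it gives

$$
\begin{gathered}
\langle(s_1h^2-s_2|x|^2)^2\rangle=(s_1u_0-s_2r)^2,\qquad \langle|Sh|^2\rangle=3u_0u_+,\qquad \langle|Y|^2\rangle=\tfrac32u_0u_-,\\
\langle|\alpha R-\beta K|^2\rangle=\tfrac13(3\alpha u_0-\beta n)^2+\tfrac13\beta^2(\varrho-n^2).
\end{gathered}
$$

Hence $\langle V_4\rangle\ge0$. Choose $\varrho=r^2$ if $\lambda_3\ge0$ and $\varrho=n^2$ otherwise. Since $\tfrac23(r^2-n^2)=2u_+u_-+\tfrac12u_-^2$, we obtain $\langle V_4\rangle=u^T\mathcal Cu$, which proves copositivity.

**From 2 to 3.** Set

$$
\beta=\sqrt{-2\nu},\qquad \kappa=\sqrt{\lambda_3-\nu},\qquad s_2=\sqrt{\sigma+\tfrac23\nu}.
$$

The last radicand is $u^T\mathcal Cu$ at $u=(0,\tfrac13,\tfrac23)$, so it is non-negative. These values reproduce $\lambda_3$ and $\lambda_4$. Introduce the plane vectors

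$$
\mathbf e=(s_1,\sqrt3\alpha),\qquad \mathbf n_+=\Big(s_2,\frac{\beta}{\sqrt3}\Big),\qquad \mathbf n_-=\Big(s_2,-\frac{\beta}{2\sqrt3}\Big).
$$

The remaining equations in (10) become

$$
|\mathbf e|^2=\lambda_1,\qquad 3\gamma^2=\ell_++2\,\mathbf e\cdot\mathbf n_+,\qquad \tfrac32\delta^2=\ell_-+2\,\mathbf e\cdot\mathbf n_-. \tag{12}
$$

We must choose $\mathbf e$ so that the last two right-hand sides are non-negative.

The lower $2\times2$ block of $\mathcal C$ is the Gram matrix of $\mathbf n_\pm$. Non-negativity of $u^T\mathcal Cu$ for all $u_0\ge0$ therefore gives

$$
0\le u_+\ell_++u_-\ell_-+2\sqrt{\lambda_1}\,|u_+\mathbf n_++u_-\mathbf n_-|=\max_{|\mathbf e|^2\le\lambda_1}\sum_\pm u_\pm(\ell_\pm+2\,\mathbf e\cdot\mathbf n_\pm).
$$

The sum is affine in $\mathbf e$ on a disk, and affine in $u_\pm\ge0$ on the segment $u_++u_-=1$. By the minimax theorem, a single $\mathbf e$ in the disk makes both brackets non-negative. Because $s_2\ge0$, we may increase $s_1$ until $|\mathbf e|^2=\lambda_1$ without lowering either bracket. This solves Eq. (12).

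To summarize, copositivity of $\mathcal C$ is necessary and sufficient. Every allowed point is realized by Eq. (8) with at most one $N$ multiplet in each of $(\mathbf1,\mathbf1)$, $(\mathbf3,\mathbf3)$, $(\mathbf1,\mathbf5)$, $(\mathbf2,\mathbf2)$ and $(\mathbf2,\mathbf4)$.

The condition can be tested without a scan over field directions. For $\lambda_3\ge0$ it reads

$$
\lambda_1\ge0,\qquad\sigma\ge0,\qquad \min(\ell_+,\ell_-)\ge-2\sqrt{\lambda_1\sigma}. \tag{13}
$$

In general, the standard criterion for $3\times3$ matrices [17] requires $\mathcal C_{ii}\ge0$, $\bar{\mathcal C}_{ij}\equiv\mathcal C_{ij}+\sqrt{\mathcal C_{ii}\mathcal C_{jj}}\ge0$ and

$$
\sqrt{\mathcal C_{11}\mathcal C_{22}\mathcal C_{33}}+\mathcal C_{12}\sqrt{\mathcal C_{33}}+\mathcal C_{13}\sqrt{\mathcal C_{22}}+\mathcal C_{23}\sqrt{\mathcal C_{11}}+\sqrt{2\bar{\mathcal C}_{12}\bar{\mathcal C}_{13}\bar{\mathcal C}_{23}}\ge0. \tag{14}
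$$

### E. The global minimum

Matching near the origin does not exclude deeper minima at large values of the heavy fields. We now show that, *in the interior of the cone, the model can be chosen so that its global minima approach global minima of $V_{\rm GM}$ as $M\to\infty$*.

In the interior, $V_4-\epsilon|\varphi|^4$ is an SOS for some $\epsilon>0$. Subtracting this term lowers every entry of $\mathcal C$ by $\epsilon$, so $\mathcal C$ is strictly copositive. We can then repeat the construction with slightly smaller $\nu$ and $\ell_+$, and restore $\ell_+$ by increasing $\gamma^2$. This gives $\beta\gamma\ne0$.

The identities

$$
R\cdot x=h\cdot Sh,\qquad 3\beta\det x=\alpha R\cdot x-x\cdot(\alpha R-\beta K)
$$

hold for complex fields. They imply $|V_3(\zeta)|\le c\,|\zeta||P(\zeta)|$, where $c$ denotes constants independent of $M$. Using also $|P+\mu N|^2\ge\frac12|P|^2-\mu^2|N|^2$ and dropping the other squares, we find

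$$
V\ge\tfrac14|P(\zeta)|^2+\tfrac12M^2|H|^2-c\,|y|^2. \tag{15}
$$

Here $y=(\varphi,H)$, and $H$ collects $\eta$ and the real components of $N$.

Suppose that $V\le0$ along a sequence with $M\to\infty$ and $|y|\to\infty$. Equation (15) gives

$$
|P|=O(|y|),\qquad |H|=o(|y|). \tag{16}
$$

A subsequence of $y/|y|$ then converges to a unit vector $(\hat\varphi,0)$ with $P(\hat\varphi)=0$. This contradicts $V_4\ge\epsilon|\varphi|^4$.

For large $M$ the set $V\le0$ therefore lies in a fixed ball. It contains the origin, so global minima exist, and they have $H=O(1/M)$. Write $V=V_0+\frac12M^2|H|^2$, where $V_0$ is independent of $M$ and $V_0(\varphi,0)=V_{\rm GM}$. At a global minimum $V_0\le V\le\min V_{\rm GM}$, so every limit point minimizes $V_{\rm GM}$.

The SGM model lies on the boundary of the cone, since its quartic vanishes for $h=0$ and $x$ of rank one. Its potential is unbounded along this ray if $\mu_3^2<0$. In the Appendix we show that the conclusion above does hold for the SCTM Higgs sector when $\mu_3^2>0$.

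### F. One-loop thresholds and custodial breaking

Suppose now that the heavy scale enters only through scalar soft masses. The low energy theory then retains the higgsinos and gauginos. We use $\overline{\rm DR}'$ couplings at a scale $Q$ in both theories, and we define the light directions with the one-loop corrected mass matrix, as in the general matching of [18].

With cubic couplings negligible, heavy scalars do not renormalize the light kinetic terms at one loop. Fermion and gauge boson loops cancel in the matching. What remains is the scalar determinant $\frac12{\rm Tr}\ln(-\partial^2+m^2+U)$, where $U(\varphi)$ is the Hessian of $|f_2|^2$. Expanding to second order in $U$ and removing the purely light loops gives

$$
\begin{gathered}
V_4=|f_2(\varphi)|^2+\frac1{64\pi^2}\Big[\sum_{a,b}U_{ab}^2L(M_a^2,M_b^2)+2\sum_{a,i}U_{ai}^2L(M_a^2,0)\Big],\\
L(m_1^2,m_2^2)=\int_0^1dt\,\ln\frac{tm_1^2+(1-t)m_2^2}{Q^2}.
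\end{gathered}\tag{17}
$$

The indices $a,b$ label heavy scalars and $i$ labels light ones.

Each entry of $U$ is a real quadratic form in $\varphi$, and each $L$ in Eq. (17) is at least $\ln(M^2/Q^2)-1$. *The one-loop quartic is therefore an SOS for $Q^2\le M^2/e$, whatever the heavy spectrum.* This is a fixed order statement. For widely separated scales, the couplings should be evolved to $Q^2=M^2/e$ before the test is applied.

Hypercharge and Yukawa loops break $SU(2)_R$ [19]. With $\Gamma=x^Tx$ and $Z=R^TK$, the general gauge invariant quartic adds to Eq. (4) the terms

$$
d_1h^2\Gamma_{33}+d_2Z_{33}+d_3|x|^2\Gamma_{33}+d_4(\Gamma^2)_{33}+d_5(\Gamma_{33})^2+d_6(Z_{12}-Z_{21}).
$$

The $SU(2)_R$ average of an SOS is again an SOS. Averaging over the direction of the third axis shows that $\mathcal C$ must still be copositive after the replacements

$$
\begin{gathered}
\lambda_2\to\lambda_2+\tfrac13d_1,\qquad \lambda_3\to\lambda_3+\tfrac13d_4+\tfrac2{15}d_5,\\
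\lambda_4\to\lambda_4+\tfrac13d_3+\tfrac1{15}d_5,\qquad \lambda_5\to\lambda_5-\tfrac23d_2 .
\end{gathered}\tag{18}
$$

This necessary condition holds for custodial breaking of any size.

## III. Supersymmetric versus Generic GM Models

In this section we place the cone between the SGM surface and the set of all stable potentials. We then consider what a measurement outside it would imply.

### A. Beyond the SGM relations

The cubic superpotential of the SCTM can be written as $(\alpha R\cdot x-\beta\det x)/\sqrt2$, evaluated on $\zeta$. Its $F$-terms are

$$
P=(2\alpha Sh,\ \alpha R-\beta K). \tag{19}
$$

This is Eq. (9) with $\gamma=2\alpha$ and $s_1=s_2=\kappa=\delta=0$, and Eq. (10) then reproduces Eq. (1).

Two heavy gauge singlets already remove all three relations. Their $F$-terms add an arbitrary positive quadratic form in $(h^2,|x|^2)$, which moves $(\lambda_1,\lambda_2,\lambda_4)$ over an open set. Meanwhile $\lambda_3=-\beta^2/2$ and $\lambda_5=4\alpha\beta-16\alpha^2$ vary independently. A violation of Eq. (1) would therefore not exclude supersymmetry.

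The sign of $\lambda_3$ does carry information about the heavy spectrum. Among the squares listed in the Appendix, only those in $(\mathbf1,\mathbf5)$ and $(\mathbf5,\mathbf1)$ contribute positively to it. In a decoupling limit that respects $SU(2)_L\otimes SU(2)_R$, a positive $\lambda_3$ thus requires a supermultiplet in one of these representations, and hence new doubly charged states.

### B. Stable potentials outside the cone

For $\lambda_3,\lambda_5\ge0$, supersymmetry adds nothing to the condition $V_4\ge0$. The custodial direction $x\propto R$ already requires $\lambda_1,\sigma\ge0$ and $\ell_+\ge-2\sqrt{\lambda_1\sigma}$, and Eq. (13) follows from $\ell_-\ge\ell_+$. Each of the other three sign choices contains strictly stable potentials outside the cone.

For $\lambda_3>0>\lambda_5$, consider the benchmark

$$
(\lambda_1,\lambda_2,\lambda_3,\lambda_4,\lambda_5)=\big(\tfrac1{32},\ \tfrac18,\ \tfrac32,\ -\tfrac{99}{200},\ -\tfrac34\big). \tag{20}
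$$

It has $\lambda_1$ close to the Standard Model value and satisfies the tree-level unitarity bounds of [3]. To check stability, set $B=(3|E|^2/2p)^{1/2}\in[0,1]$. The orbit space bound of [3,4] gives

$$
\frac{w}{2b}\ge\frac{1-B}6-\frac13\sqrt{(1-B)(1+2B)}\ge-\frac16-\frac B3 .
$$

It follows that

$$
V_4\ge\big(B|x|^2-\tfrac18h^2\big)^2+\tfrac1{64}h^4+\tfrac1{200}|x|^4 .
$$

The potential is strictly stable, but $\ell_-=-1/16$ lies below $-2\sqrt{\lambda_1\sigma}=-1/40$, in violation of Eq. (13).

For $\lambda_3<0$, take

$$
V_4=(h^2-|x|^2)^2+|nR-3K|^2-\epsilon\,b,\qquad n=\pm\tfrac12,
$$

which has $\lambda_5=12n$. A nonzero common root of the two squares would have $K$ invertible and $x\propto R$. This gives $|x|^2=nh^2$, contradicting $|x|^2=h^2$. So $V_4$ is strictly positive for small $\epsilon>0$. However, Eq. (11) with $u_0=r=1$ and $\varrho=n^2$ gives $\langle V_4\rangle=-\epsilon$.

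The difference has a simple physical consequence. At vanishing triplet VEV, $m_h^2=8\lambda_1v^2$, and the Higgs boson couples to a pair of custodial fiveplets with strength $g_{h55}=4\ell_-v$. This coupling controls the fiveplet loop in $h\to\gamma\gamma$. The condition $\bar{\mathcal C}_{13}\ge0$ becomes

$$
g_{h55}\ge-m_h\sqrt{8\big[\lambda_4+\min(\tfrac13\lambda_3,\tfrac56\lambda_3)\big]}. \tag{21}
$$

Stability in the fiveplet directions gives the same expression with $\lambda_4+\lambda_3/2$ in the bracket, which is weaker whenever $\lambda_3\neq0$.

### C. Large trilinear couplings

We now drop assumption (6). Write all cubic couplings of one heavy and two light scalars, whatever their origin, as $\frac12a_{aij}H_a\varphi_i\varphi_j$. Then

$$
V_4=|f_2(\varphi)|^2-\sum_a\frac{(a_{aij}\varphi_i\varphi_j)^2}{8M_a^2}.
$$

Let $\mathcal A$ be the operator norm of $a$, as a map from symmetric tensors to heavy fields. The expression above shows that $V_4+\mathcal A^2|\varphi|^4/8M^2$ is an SOS. Adding $\epsilon|\varphi|^4$ raises every entry of $\mathcal C$ by $\epsilon$. Outside the cone we conclude that, *in any renormalizable softly broken supersymmetric completion*,

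$$
M\le\frac{\mathcal A}{\sqrt{8\epsilon_*}},\qquad \epsilon_*=-\min_{u_i\ge0,\ \sum u_i=1}u^T\mathcal Cu>0. \tag{22}
$$

For the benchmark (20), $\epsilon_*=21/2528$ and $M<3.9\,\mathcal A$.

The bound is attained. Realize $V_4+\epsilon_*|\varphi|^4$ by Eq. (8), and add a symmetric chiral tensor $\Sigma_{ij}$ of soft mass $M$ with the soft term $\mathcal A\,{\rm Re}(\Sigma_{ij}\zeta_i\zeta_j)/\sqrt2$. For $\mathcal A^2=8\epsilon_*M^2$, its exchange subtracts exactly $\epsilon_*|\varphi|^4$.

Finally, *one large $A$-term suffices to realize any strictly positive $V_4$ with the correct global minimum*. Write $V_4=(\varphi\otimes\varphi)\cdot T(\varphi\otimes\varphi)$ with $T$ invariant and symmetric, but possibly indefinite. For large $k$, use Eq. (8) with $P=(T+k)^{1/2}(\zeta\otimes\zeta)$. Add a singlet $\Sigma$ with superpotential $\mu\Sigma^2/2$ and soft terms

$$
M^2|\Sigma|^2+M\sqrt k\,(\Sigma\,\zeta\cdot\zeta+{\rm h.c.})=|M\Sigma^*+\sqrt k\,\zeta\cdot\zeta|^2-k|\zeta\cdot\zeta|^2 .
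$$

The quartic that governs large fields is then

$$
\Omega=|P|^2-k|\zeta\cdot\zeta|^2=(\zeta\otimes\zeta)^\dagger T(\zeta\otimes\zeta)+4k\big[\varphi^2\eta^2-(\varphi\cdot\eta)^2\big]. \tag{23}
$$

The bracket is non-negative. It vanishes only when $\zeta$ is a phase times a real vector, and there the first term is positive because $V_4$ is. By compactness of the unit sphere, $\Omega\ge c|\zeta|^4$ with $c>0$ once $k$ is large enough.

Using $|P+\mu N|^2+\frac12M^2|N|^2\ge(1-2\mu^2/M^2)|P|^2$, we obtain for large $M$

$$
V\ge\tfrac12c|\zeta|^4-c'+\tfrac12M^2(\eta^2+|N|^2)+|M\Sigma^*+\sqrt k\,\zeta\cdot\zeta|^2 ,
$$

with $c'$ independent of $M$. On the set $V\le0$, the field $\zeta$ is therefore bounded and $\eta,N,\Sigma=O(1/M)$. On that set $V\ge V_{\rm GM}(\varphi)-o(1)$ uniformly. The configuration $\eta=N=0$, $\Sigma=-\sqrt k\,\varphi^2/M$ gives $V=V_{\rm GM}+O(1/M^2)$. Hence the global minima again approach those of $V_{\rm GM}$.

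The required $k$ need not be perturbative at a given point. It scales linearly with $V_4$, so every strictly stable ray in coupling space contains weakly coupled examples.

## IV. Summary and Conclusions

We have determined all GM potentials that arise as supersymmetric decoupling limits. They form the five-dimensional cone on which the matrix (2) is copositive, and the SGM model of [5] is a surface on its boundary. Equations (8)–(10) give a model for every point. For interior points, and for the SGM model with $\mu_3^2>0$, the heavy Higgs fields introduce no deeper vacuum as their masses grow.

The resulting inequalities are stronger than boundedness from below. They remain necessary after one-loop scalar thresholds and, in averaged form, under arbitrary custodial breaking. Violating them requires trilinear couplings that grow with the heavy masses as in Eq. (22). Once such couplings are allowed, every strictly stable potential can be realized.

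We have not addressed how the soft terms are mediated, the tuning of the light masses, or experimental limits. Extending the fits of [9] from the surface (1) to the full cone would test a supersymmetric origin of the GM model without choosing a heavy spectrum.

## Appendix

**Invariant squares.** The 91 quadratic monomials decompose as

$$
\begin{aligned}
hh&:\ (\mathbf1,\mathbf1)\oplus(\mathbf3,\mathbf3),\\
hx&:\ (\mathbf2,\mathbf2)\oplus(\mathbf2,\mathbf4)\oplus(\mathbf4,\mathbf2)\oplus(\mathbf4,\mathbf4),\\
xx&:\ (\mathbf1,\mathbf1)\oplus(\mathbf3,\mathbf3)\oplus(\mathbf1,\mathbf5)\oplus(\mathbf5,\mathbf1)\oplus(\mathbf5,\mathbf5).
\end{aligned}
$$

All these representations are of real type. By Schur's lemma, an invariant positive semidefinite $T$ has a positive semidefinite $2\times2$ block for each of $(\mathbf1,\mathbf1)$ and $(\mathbf3,\mathbf3)$, and a non-negative coefficient for each other component. Diagonalizing the two blocks gives terms of the first two types in Eq. (9). It remains to compute the norms of the other components.

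On $h\otimes x$, let $J_{L,R}=2(\tau\cdot t)_{L,R}$. The projectors on spins $1/2$ and $3/2$ are $(1-J)/3$ and $(2+J)/3$. The expectation values of $1$, $J_L$, $J_R$ and $J_LJ_R$ are $b$, $0$, $0$ and $2w$. The squared norms are therefore

$$
(\mathbf2,\mathbf2):\ \frac{b+2w}9,\qquad (\mathbf2,\mathbf4),(\mathbf4,\mathbf2):\ \frac{2(b-w)}9,\qquad (\mathbf4,\mathbf4):\ \frac{2(b+2w)+2(b-w)}9 .
$$

The normalization $|Sh|^2=b+2w$ follows by evaluating at $x=R/h^2$, where $Sh=3h$ and $b=w=3h^2$.

On $x\otimes x$, set $q={\rm tr}(x^Tx)^2=|E|^2+p/3$. The part antisymmetric in the left indices has squared norm $(p-q)/2=|K|^2$. The singlet has $p/9$, and $(\mathbf1,\mathbf5)$ and $(\mathbf5,\mathbf1)$ each have $|E|^2/3$. Subtracting these from the total $p$ leaves $\frac49p+\frac13|K|^2$ for $(\mathbf5,\mathbf5)$.

Every norm is thus a non-negative combination of terms of the types in Eq. (9).

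**Global minimum of the SCTM.** Take $P$ from Eq. (19), with $\alpha\beta\neq0$, $\mu_3^2>0$ and a common mirror mass $M$. The $\mu$-terms and $A$-terms produce cubic terms ${\rm Re}\,V_3(\zeta)+O(|\eta||P|)$, so Eqs. (15) and (16) still hold. We only need to exclude a sequence with $V\le0$ and $y/|y|\to(\hat\varphi,0)$, where $P(\hat\varphi)=0$.

If $\hat h\ne0$, then $\beta K=\alpha R$ is invertible and $\hat x$ is a nonzero multiple of $R$. This gives $\hat h\cdot S\hat h=R\cdot\hat x\neq0$, contradicting $S\hat h=0$. Hence $\hat h=0$ and $K(\hat x)=0$, and Eq. (3) shows that $S(\hat x)$ is orthogonal.

Along the sequence, the complex fields obey $|Sh|=O(|y|)$ by Eq. (16), which now forces $h=O(1)$. Then $R\cdot x=O(|y|)$ and $K=O(|y|)$. Since $(\det x)^2=\det K$, we also have $\det x=O(|y|^{3/2})$. All cubic terms are therefore $o(|y|^2)$, and

$$
V\ge\tfrac12\mu_3^2|y|^2-o(|y|^2)>0,
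$$

a contradiction. The rest of the argument in Sec. II E applies unchanged.
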